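\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Db}{D^b_{\operatorname{coh}}}
\newcommand{\Dqc}{D_{\operatorname{Qcoh}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\level}{level}

\title[Proper descent of generators]{A short proof of proper descent for classical generators}
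\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{derived categories, classical generator, proper morphism, d\'evissage, Rouquier dimension}

\begin{document}

\begin{abstract}
We give an elementary proof of Lank's theorem that the derived pushforward along a proper surjective morphism sends classical generators to classical generators. The argument consists of one Noetherian induction and one distinguished triangle, and it applies to all Noetherian schemes. It uses only the coherence of higher direct images and their compatibility with localization.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Noetherian scheme. An object of the bounded derived category $\Db(X)$ is a \textit{classical generator} if all other objects can be obtained from it by shifts, cones and direct summands. It is a \textit{strong generator} if the number of cones can be bounded uniformly. Explicit generators are available on smooth quasi-projective varieties, and one would like to transport them to a singular variety along a resolution or an alteration. The main theorem of \cite{Lank} makes this possible. Our purpose is to give a short proof of it in the following form, which is Theorem~\ref{thm:main} below.

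\begin{introthm}\label{introthm:main}
Let $X$ be a Noetherian scheme and $\pi\colon Y\to X$ a proper surjective morphism. Then $\R\pi_*$ sends every classical generator of $\Db(Y)$ to a classical generator of $\Db(X)$.
\end{introthm}

Lank proved this for $X$ a $J$-$2$ scheme of finite Krull dimension \cite[Theorem E]{Lank}. The proof is an induction on dimension, preceded by a separate d\'evissage to structure sheaves of integral subschemes. It draws on four further results: the existence of classical generators on $J$-$2$ schemes, the Hopkins--Neeman classification of thick subcategories, the Verdier localization sequence of an open immersion, and Rouquier's lemma that a complex supported on a closed subscheme comes from a thickening of it.

Dey and Lank removed both hypotheses \cite[Proposition 3.10]{DL}. They adapt an argument of Aoki \cite{Aoki}, which rests on the theorem of Bhatt and Scholze that $\R\pi_*\cO_Y$ is descendable \cite[11.25]{BS}, and they return from unbounded to bounded complexes by truncation. They also mention an inductive proof through their Theorem 3.3, which itself depends on a theorem of Takahashi and a local-to-global principle. Descendability is again the method for algebraic stacks in \cite[\S6]{HLLP}. Related statements include Gaitsgory's earlier result on ind-coherent sheaves \cite[Corollary 8.1.3]{Gaitsgory}, and the result of Sanders, obtained from the Balmer spectrum, that a pseudo-coherent complex of full support generates the unit as a thick tensor ideal \cite{Sanders}.

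The proof given here uses none of these results. A minimal counterexample is a coherent sheaf $F$ on an integral closed subscheme $Z$ of $X$. We choose a closed subscheme $W$ of $Y$ with $f\colon W\to Z$ dominant and generically finite, and write down a distinguished triangle
\[
F\oplus B\longrightarrow \R f_*f^*F\longrightarrow C\longrightarrow (F\oplus B)[1]
\]
in which $B$ is a coherent sheaf and $C$ vanishes at the generic point of $Z$. The middle term comes from $Y$, and minimality takes care of $C$, so $F$ is not a counterexample. The pullback $f^*$ is underived, so every complex is bounded. The first arrow is defined on all of $Z$, so no morphism has to be lifted from an open subset.

The ingredients are classical. The induction is modelled on Grothendieck's d\'evissage \cite[3.1.2, 3.1.3]{EGA}, and its first step is the usual proof that a maximal annihilator is prime. Taking the closure of a closed point of a generic fiber is a standard device, familiar from the pushforward of cycles; for another recent use of sheaves on $Y$ lying over an integral subspace of $X$, see \cite[Lemma 3.10]{BO}. Comparing two objects at the generic point and treating the difference by induction is also the strategy of \cite[\S4]{Lank} and \cite[Proposition 3.2]{DL}. What is offered here is the observation that the triangle above carries out the whole comparison.

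Although it is not needed for Theorem~\ref{introthm:main}, we also derive the quantitative statement for strong generators, which appears as Corollary~\ref{cor:strong}.

\begin{introcor}\label{introcor:strong}
Let $\pi\colon Y\to X$ be a proper surjective morphism of nonempty Noetherian schemes, and let $G$ be a strong generator of $\Db(Y)$ with generation time $g$. Then $\R\pi_*G$ is a strong generator of $\Db(X)$, and
\[
\dim\Db(X)\leq (g+1)\cdot\level^{\R\pi_*G}(\cO_X)-1.
\]
\end{introcor}

This contains \cite[Corollary F]{Lank}. It too is known: the first assertion is in \cite[Proposition 3.10]{DL}, and the bound can be deduced using \cite[Theorem 1.1]{LO}. Our derivation avoids both descendability and approximation by perfect complexes.

\begin{notation}
For a Noetherian scheme $X$, we write $\Dqc(X)$ for the derived category of complexes of $\cO_X$-modules with quasi-coherent cohomology, and $\Db(X)$ for the full subcategory where the cohomology is bounded and coherent. Sheaves are placed in degree zero. Functors are underived unless marked with $\R$ or $\mathbb{L}$.
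\end{notation}

\section{Generation}

We fix terminology, following \cite{BVdB,Rouquier}, and list the standard facts on which the proof of Theorem~\ref{introthm:main} depends.

\begin{definition}
Let $G$ be an object of a triangulated category $\mathcal D$.
\begin{enumerate}
\item A full triangulated subcategory is \textbf{thick} if it is closed under direct summands. We write $\langle G\rangle$ for the smallest one containing $G$, and call $G$ a \textbf{classical generator} if $\langle G\rangle=\mathcal D$.
\item Let $\langle G\rangle_1$ consist of the summands of finite sums of shifts of $G$. For $n\geq2$, let $\langle G\rangle_n$ consist of the summands of cones of morphisms from $\langle G\rangle_1$ to $\langle G\rangle_{n-1}$. The union of these subcategories is $\langle G\rangle$. For a nonzero $E\in\langle G\rangle$, the \textbf{level} $\level^G(E)$ is the least $n$ with $E\in\langle G\rangle_n$.
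\item If $\langle G\rangle_{g+1}=\mathcal D$ for some $g\geq 0$, then $G$ is a \textbf{strong generator}, and the least such $g$ is its \textbf{generation time}. The least generation time of a strong generator is the \textbf{Rouquier dimension} $\dim\mathcal D$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rmk:facts}
Let $Z$ be a Noetherian scheme and $f\colon W\to Z$ a proper morphism.
\begin{enumerate}
\item By the truncation triangles, a thick subcategory of $\Db(Z)$ contains a complex as soon as it contains its cohomology sheaves.
\item If $Z$ is nonempty and not integral, then $JJ'=0$ for some nonzero coherent ideals $J,J'\subseteq\cO_Z$. Indeed, if $Z$ is not reduced, take the nilradical and its last nonzero power. Otherwise, take the radical ideals of two proper closed subsets covering $Z$.
\item The functor $\R f_*$ sends $\Db(W)$ to $\Db(Z)$ \cite[1.4.12, 3.2.1]{EGA}. This is already needed to state Theorem~\ref{introthm:main}.
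\item If $Z$ is integral with generic point $\eta$ and $M$ is a coherent sheaf on $W$, then $(R^qf_*M)_\eta=H^q(W_\eta,M|_{W_\eta})$ for all $q$. This is flat base change \cite[1.4.15]{EGA} for the localization $\Spec\cO_{Z,\eta}\to Z$.
\end{enumerate}
\end{remark}

\section{Descent of classical generators}

This section proves the main result.

\begin{theorem}\label{thm:main}
Let $X$ be a Noetherian scheme and $\pi\colon Y\to X$ a proper surjective morphism. If $\langle G\rangle=\Db(Y)$, then $\langle\R\pi_*G\rangle=\Db(X)$.
\end{theorem}

The simplest case already shows the mechanism.

\begin{example}
Let $\pi\colon\Spec L\to\Spec K$ come from a finite field extension, and let $F$ be a finite-dimensional $K$-vector space. The unit $F\to\pi_*\pi^*F=F\otimes_KL$ is injective. Choosing a complement $B$ of its image gives $F\oplus B\cong\pi_*\pi^*F$, so $F$ is a summand of a pushforward. In general, we make the same choice at the generic point of a minimal counterexample.
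\end{example}

\subsection{Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\cT=\langle\R\pi_*G\rangle$. The preimage of $\cT$ under $\R\pi_*$ is thick and contains $G$, so $\cT$ contains $\R\pi_*M$ for every $M\in\Db(Y)$. For a closed subscheme $i\colon Z\to X$, consider the thick subcategory
\[
\cT_Z=\{E\in\Db(Z): i_*E\in\cT\}.
\]
Suppose $\cT\neq\Db(X)$. Since $X$ is Noetherian, there is a closed subscheme $Z$ that is minimal with $\cT_Z\neq\Db(Z)$. It is nonempty, and Remark~\ref{rmk:facts}(1) gives a coherent sheaf $F$ on $Z$ with $F\notin\cT_Z$. By minimality,
\begin{equation}\tag{$*$}\label{eq:min}
\text{every coherent $\cO_Z$-module with nonzero annihilator lies in $\cT_Z$.}
\end{equation}

\smallskip
\noindent\textit{Step 1: $Z$ is integral.}
Otherwise $JJ'=0$ for some nonzero coherent ideals $J,J'\subseteq\cO_Z$, by Remark~\ref{rmk:facts}(2). Then $JF$ and $F/JF$ lie in $\cT_Z$ by \eqref{eq:min}, and hence so does $F$, a contradiction.

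Let $\eta$ be the generic point of $Z$ and $K=\cO_{Z,\eta}$ its function field.

\smallskip
\noindent\textit{Step 2: a generically finite cover.}
Since $\pi$ is surjective, the Noetherian scheme $\pi^{-1}(\eta)$ is nonempty, so it has a closed point $y$. Let $w\colon W\to Y$ be the closure of $y$ with its reduced structure. Then $\pi w=if$ for a proper morphism $f\colon W\to Z$. As $y$ is closed in its fiber, it is the only point of $W$ over $\eta$. Thus $W_\eta=\Spec L$, where $L$ is the field $\cO_{W,y}$. By Remark~\ref{rmk:facts}(4),
\[
(f_*f^*F)_\eta=F_\eta\otimes_KL,\qquad (R^qf_*f^*F)_\eta=0\quad\text{for }q>0.
\]
In particular, the unit map from $F$ to the coherent sheaf $A=f_*f^*F$ is injective at $\eta$.

\smallskip
\noindent\textit{Step 3: the triangle.}
Choose a $K$-subspace $V$ with $A_\eta=F_\eta\oplus V$. Let $B\subseteq A$ be the kernel of the natural map from $A$ to the constant sheaf $A_\eta/V$. That sheaf is quasi-coherent, being a pushforward from $\Spec K$. Hence $B$ is coherent, and $B_\eta=V$. Complete the composite $F\oplus B\to A\to\R f_*f^*F$ to a distinguished triangle in $\Db(Z)$,
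\[
F\oplus B\longrightarrow\R f_*f^*F\longrightarrow C\longrightarrow(F\oplus B)[1].
\]
By Step 2 and the choice of $B$, the first arrow is an isomorphism at $\eta$. The cohomology sheaves of $C$ are therefore coherent and vanish at $\eta$, so they have nonzero annihilators. By \eqref{eq:min} and Remark~\ref{rmk:facts}(1), we get $C\in\cT_Z$. The middle term is also in $\cT_Z$, since
\[
i_*\R f_*f^*F\cong\R\pi_*(w_*f^*F)\in\cT.
\]
It follows that $F\oplus B\in\cT_Z$, and so $F\in\cT_Z$. This contradicts the choice of $F$.
\end{proof}

\section{Bounds on Rouquier dimension}

When $\Db(X)$ is known to have a strong generator, each of its classical generators is strong, so Theorem~\ref{thm:main} already gives descent of strong generators. This section removes that assumption and bounds the generation time.

\begin{corollary}\label{cor:strong}
Let $\pi\colon Y\to X$ be a proper surjective morphism of nonempty Noetherian schemes, and suppose $\langle G\rangle_m=\Db(Y)$. Then $n=\level^{\R\pi_*G}(\cO_X)$ is finite, and $\langle\R\pi_*G\rangle_{mn}=\Db(X)$.
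\end{corollary}

\subsection{Proofs}

The following lemma is a variant of a standard factorization argument; compare \cite[Proposition 2.2.4]{BVdB} and \cite[\S2]{Neeman}. We use that an extension of an object of $\langle P\rangle_r$ by an object of $\langle P\rangle_s$ lies in $\langle P\rangle_{r+s}$ \cite[\S2.2]{BVdB}.

\begin{lemma}\label{lem:factor}
Let $X$ be a Noetherian scheme and fix $P\in\Db(X)$. Call $E\in\Dqc(X)$ \textit{$r$-good} if every morphism from $E$ to an object of $\Db(X)$ factors through an object of $\langle P\rangle_r$. If $H$ is $m$-good, then every object of $\langle H\rangle_n$ is $mn$-good.
\end{lemma}

\begin{proof}
Shifts, finite sums and summands of $r$-good objects are $r$-good. By induction on $n$, it is therefore enough to show that in a distinguished triangle
\[
C\xrightarrow{\,c\,}A\xrightarrow{\,a\,}E\longrightarrow C[1],
\]
if $A$ is $r$-good and $C$ is $s$-good, then $E$ is $(r+s)$-good.

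Let $\varphi\colon E\to M$ with $M\in\Db(X)$. Factor $\varphi a$ as $A\xrightarrow{\alpha}A'\xrightarrow{\beta}M$ with $A'\in\langle P\rangle_r$. Since $\beta\alpha c=0$, the map $\alpha c$ lifts to $\operatorname{cone}(\beta)[-1]\in\Db(X)$, and the lift factors through some $C'\in\langle P\rangle_s$. This gives maps $\gamma\colon C\to C'$ and $c'\colon C'\to A'$ with $c'\gamma=\alpha c$ and $\beta c'=0$.

Let $a'\colon A'\to E'$ be the cone of $c'$, so that $E'\in\langle P\rangle_{r+s}$. The two identities yield maps $\varepsilon\colon E\to E'$ and $\psi\colon E'\to M$ with $\varepsilon a=a'\alpha$ and $\psi a'=\beta$. Then $(\varphi-\psi\varepsilon)a=0$. Hence $\varphi-\psi\varepsilon$ factors through $C[1]$, and so through some $C''\in\langle P\rangle_s$. Thus $\varphi$ factors through $E'\oplus C''\in\langle P\rangle_{r+s}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strong}]
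Put $P=\R\pi_*G$. Theorem~\ref{thm:main} shows that $n$ is finite. Let $E\in\Db(X)$ and set $Q=G\otimes^{\mathbb L}\mathbb L\pi^*E$, a bounded above complex with coherent cohomology. The projection formula \cite[Proposition 3.9.4]{Lipman} gives $P\otimes^{\mathbb L}E\cong\R\pi_*Q$. Tensoring the relation $\cO_X\in\langle P\rangle_n$ with $E$, we find $E\in\langle\R\pi_*Q\rangle_n$.

We check that $\R\pi_*Q$ is $m$-good. There is an integer $d$ such that $\R\pi_*$ sends $\Dqc^{\leq0}(Y)$ into $\Dqc^{\leq d}(X)$ \cite[Proposition 3.9.2]{Lipman}. Given $M\in\Db(X)$, we therefore have $\operatorname{Hom}(\R\pi_*\tau_{<t}Q,M)=0$ for $t\ll0$. Every map $\R\pi_*Q\to M$ then factors through $\R\pi_*\tau_{\geq t}Q$. This object lies in $\langle P\rangle_m$, because $\tau_{\geq t}Q\in\Db(Y)=\langle G\rangle_m$.

By Lemma~\ref{lem:factor}, the object $E$ is $mn$-good. In particular its identity factors through an object of $\langle P\rangle_{mn}$, and so $E\in\langle P\rangle_{mn}$.
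\end{proof}

\begin{thebibliography}{HLLP25}

\bibitem[Aok21]{Aoki}
K.~Aoki, \emph{Quasiexcellence implies strong generation}, J. Reine Angew. Math. \textbf{780} (2021), 133--138.

\bibitem[BOL26]{BO}
\emph{Bondal--Orlov localization for klt type singularities}, preprint, arXiv:2612.37725.

\bibitem[BS17]{BS}
B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

\bibitem[BvdB03]{BVdB}
A.~Bondal and M.~van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003), 1--36.

\bibitem[DL24]{DL}
S.~Dey and P.~Lank, \emph{D\'evissage for generation in derived categories}, arXiv:2401.13661.

\bibitem[EGA III]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III. \'Etude cohomologique des faisceaux coh\'erents, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961), 5--167.

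\bibitem[Gai13]{Gaitsgory}
D.~Gaitsgory, \emph{Ind-coherent sheaves}, Mosc. Math. J. \textbf{13} (2013), 399--528.

\bibitem[HLLP25]{HLLP}
J.~Hall, A.~Lamarche, P.~Lank and F.~Peng, \emph{Compact approximation and descent for algebraic stacks}, arXiv:2504.21125.

\bibitem[Lan23]{Lank}
P.~Lank, \emph{Descent conditions for generation in derived categories}, arXiv:2308.08080.

\bibitem[Lip09]{Lipman}
J.~Lipman, \emph{Notes on derived functors and Grothendieck duality}, in Lecture Notes in Math. \textbf{1960}, Springer, 2009, 1--259.

\bibitem[LO24]{LO}
P.~Lank and N.~Olander, \emph{Approximation by perfect complexes detects Rouquier dimension}, arXiv:2401.10146.

\bibitem[Nee21]{Neeman}
A.~Neeman, \emph{Strong generators in $\mathbf D^{\mathrm{perf}}(X)$ and $\mathbf D^b_{\mathrm{coh}}(X)$}, Ann. of Math. (2) \textbf{193} (2021), 689--732.

\bibitem[Rou08]{Rouquier}
R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory \textbf{1} (2008), 193--256.

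\bibitem[San26]{Sanders}
B.~Sanders, \emph{The Serre--Grothendieck finiteness theorem for the cohomology of coherent sheaves}, arXiv:2609.28945.

\end{thebibliography}

\end{document}
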